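# A short proof that probabilistic bisection converges almost as quickly as stochastic approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frazier, Henderson and Waeber state two theorems on probabilistic bisection with tests of power one. The queries converge geometrically, and an averaged estimator has error of order $T^{-1/2+\varepsilon}$ after $T$ function evaluations. We derive both from one elementary inequality for the square root of an odds ratio. The $T^{-1/2+\varepsilon}$ theorem is proved under its original hypotheses, with a stronger conclusion. The geometric theorem is proved as stated for every update parameter outside one explicit sequence. On that sequence we show that it is false as stated, and we prove it whenever the noise does not vanish near the root.

## 1. Setting and results

### The algorithm

Fix a root $x^*\in[0,1]$. Each function evaluation at $x\ne x^*$ gives an independent sign, which equals $\operatorname{sgn}(x^*-x)$ with probability $\tilde p(x)>1/2$. This is the content of Assumptions 1 and 2 of [FHW].

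Fix $\gamma\in(0,1)$. The *test* at $x$ adds up such signs until their sum $\Sigma_m$ satisfies
$$|\Sigma_m|\ge h_m:=\sqrt{2m\log((m+1)/\gamma)}.$$
Its *answer* is the sign of the sum. We use three standard facts, proved in the appendix.

- **(T1)** The answer is correct with probability at least $1-\gamma/2$.
- **(T2)** For each $b>2$, the expected number of evaluations is at most $C_{b,\gamma}(2\tilde p(x)-1)^{-b}$.
- **(T3)** For some integer $\ell=\ell(\gamma)$, the error probability lies between $(1-\tilde p(x))^\ell$ and $1-\tilde p(x)^\ell$.

Fix $p\in(1/2,\,1-\gamma/2]$ and put $q=1-p$. Start with the density $f_0=1$ on $[0,1]$. At step $n$, let $\mu_n$ be the measure with density $f_n$, and run the test at its median $X_n$. To obtain $f_{n+1}$, multiply $f_n$ by $2p$ on the side of $X_n$ indicated by the answer, and by $2q$ on the other side.

Let $N_n$ be the number of evaluations at step $n$, and let $T_n=N_0+\dots+N_n$. As in Assumption 3 of [FHW], we assume that almost surely $X_n\ne x^*$ for all $n$.

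### Previous work

Probabilistic bisection is due to Horstein [H]. For a constant, known error probability, Burnashev and Zigangirov [BZ] analysed a discretised version. Shayevitz and Feder [SF] and Waeber, Frazier and Henderson [WFH] proved exponential rates for a root drawn from the prior. The abstract of [I], the only part of that paper I have seen, announces geometric convergence through an analysis of how the queries oscillate. It mentions neither location-dependent noise nor the cost of the tests.

For the model above, the best results and the only proofs I know are in [FHW], whose arXiv version I follow. They assume $p<1-\gamma/2$.

- Their Theorem 1 asserts that $e^{rn}(X_n-x^*)\to0$ almost surely for some $r>0$. The proof uses nine lemmas, a decomposition into excursions, an auxiliary Markov chain, and a large-deviation theorem of Kontoyiannis and Meyn.
- Their Theorem 2 gives the rate $T_n^{-1/2+\varepsilon}$ in the sense of tightness. The proof uses their Theorem 1 and a tenth lemma.

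### Results

Call $p$ *exceptional* if $2q(2p)^k=1$ for some integer $k\ge2$. There is one such $p>1/2$ for each $k$. These values, $0.809\ldots,\ 0.919\ldots,\ 0.963\ldots$, increase to $1$.

**Theorem 1 (geometric convergence).** *Suppose that (a) $p$ is not exceptional, or (b) $\limsup_{x\to x^*}\tilde p(x)<1$. Then there is a constant $r>0$ such that $e^{rn}(X_n-x^*)\to0$ almost surely. In case (a), $r$ depends only on $p$.*

**Theorem 2 (near-canonical rate).** *Suppose that $\tilde p(x)-\frac12\ge c|x-x^*|$ for some $c>0$. Let $0<\delta<1/2$ and $\delta\le\beta\le1$, and put*
$$\hat X_n=\frac{\sum_{i\le n}N_i^\beta X_i}{\sum_{i\le n}N_i^\beta}.$$
*Then, whether or not $p$ is exceptional,*
$$\mathbb E\,\sup_n\,T_n^\delta\,|\hat X_n-x^*|<\infty .$$

**Theorem 3 (the exception is real).** *For every exceptional $p\le1-\gamma/2$ there are $x^*$ and $\tilde p$, satisfying the standing assumptions, such that almost surely $|X_n-x^*|\ge1/n$ for infinitely many $n$.*

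### What is new

The main contribution is the short proof of Theorems 1 and 2 in Sections 2–4. It needs no excursion decomposition, Markov chain theory or large-deviation theorem, and Theorem 2 no longer depends on Theorem 1. The statements compare with [FHW] as follows.

- Theorem 2 with $\beta=\delta=1/2-\varepsilon$ contains Theorem 2 of [FHW], with tightness improved to an integrable supremum. The case $\beta=1$ is the natural average, for which [FHW] left the rate open.
- Theorem 1 of [FHW] is stated without (a) or (b). By Theorem 3 it cannot be proved in that generality. Case (a) proves it for exactly those $p$ for which it is true. Case (b) covers every $p$ in the motivating situation $\tilde p(x)\to1/2$.
- Both theorems allow the endpoint $p=1-\gamma/2$.

Theorem 3 is not used in the other proofs.

Several ideas are borrowed. From [FHW] come the comparison of two adjacent intervals on one side of the root, the role of the excess mass $D_n$ below, and the reduction of Theorem 2 to the sum $\sum N_n^\delta|X_n-x^*|$. Posterior odds serve as a potential in [BZ], and potentials integrated over a threshold appear in [SF] and [WFH]. The square root is the usual Hellinger device. The regular behaviour of the medians at exceptional $p$ was discovered by Schalkwijk [S]; see also [V].

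## 2. The one-step inequality

The model is symmetric under $x\mapsto1-x$. It therefore suffices to bound $(x^*-X_n)^+$, and in doing so we may assume $x^*>0$.

Write $\mathbb E_n$ for expectation given the steps before step $n$. For $0<y<x^*$, define
$$S_n(y)=\sqrt{\frac{\mu_n[0,y]}{\mu_n[y,x^*]}},\qquad U_n=\mu_n[0,x^*],\qquad D_n=\left(U_n-\tfrac12\right)^+,\qquad \kappa=\frac{(p-q)^2}4 .$$
Note that
$$S_0(y)\le(x^*-y)^{-1/2},\qquad\text{and}\qquad S_n(y)\ge1\ \text{ if } X_n\le y. \tag{1}$$

**Lemma 4.** *We always have $\mathbb E_nS_{n+1}(y)\le(1-\kappa D_n^2)S_n(y)$. If $X_n\le y$, then $\mathbb E_nS_{n+1}(y)\le(1-\kappa/4)S_n(y)$.*

*Proof.* Let $A=[0,y]$ and $B=[y,x^*]$. If $X_n>x^*$, then $D_n=0$ and both masses are multiplied by the same factor, so $S_{n+1}(y)=S_n(y)$.

Suppose $X_n<x^*$. Let $\rho_A$ and $\rho_B$ be the fractions of the masses of $A$ and $B$ that lie to the right of $X_n$.

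- If $X_n\le y$, then $\rho_A\le\frac12$ and $\rho_B=1$, so $\rho_B-\rho_A\ge\frac12\ge D_n$.
- If $X_n>y$, then $\rho_A=0$ and $\rho_B=D_n/\mu_n(B)\ge D_n$.

Put $u=q+(p-q)\rho_A$ and $v=q+(p-q)\rho_B$, so that $q\le u\le v\le p$. A correct answer multiplies the masses of $A$ and $B$ by $2u$ and $2v$. A wrong answer multiplies them by $2(1-u)$ and $2(1-v)$. By (T1), the answer is correct with probability $\pi\ge p\ge v$. Hence
$$
\begin{aligned}
\frac{\mathbb E_nS_{n+1}(y)}{S_n(y)}
&=\pi\sqrt{\frac uv}+(1-\pi)\sqrt{\frac{1-u}{1-v}}\\
&\le\sqrt{uv}+\sqrt{(1-u)(1-v)}\\
&=1-\tfrac12\big(\sqrt v-\sqrt u\big)^2-\tfrac12\big(\sqrt{1-u}-\sqrt{1-v}\big)^2\\
&\le1-\tfrac14(v-u)^2\;=\;1-\kappa(\rho_B-\rho_A)^2 .
\end{aligned}
$$
The first inequality replaces $\pi$ by $v$, which moves weight to the larger square root. The second uses $|\sqrt s-\sqrt t|\ge|s-t|/2$ on $[0,1]$. The bounds on $\rho_B-\rho_A$ give both claims. ∎

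## 3. The near-canonical rate

**Lemma 5.** *For every $s>0$, $\ \mathbb E\sum_n|X_n-x^*|^s<\infty$. In particular, $X_n\to x^*$ almost surely.*

*Proof.* Fix $y\in(0,x^*)$ and write $S_n=S_n(y)$. If $X_n\le y$, then $S_n\ge1$, so Lemma 4 gives $\mathbb E_n(1+S_{n+1})\le(1-\kappa/8)(1+S_n)$. Otherwise it gives $\mathbb E_n(1+S_{n+1})\le1+S_n$. By Jensen's inequality,
$$\mathbb E_n\log(1+S_{n+1})\le\log(1+S_n)-\frac\kappa8\,\mathbf 1\{X_n\le y\}.$$
Take expectations, sum over $n$, and use (1):
$$\sum_n\mathbb P(X_n\le y)\le\frac8\kappa\log\big(1+(x^*-y)^{-1/2}\big).$$
Multiply by $s(x^*-y)^{s-1}$ and integrate over $y\in(0,x^*)$. The left side becomes $\mathbb E\sum_n((x^*-X_n)^+)^s$, and the right side is finite. Symmetry completes the proof. ∎

**Proof of Theorem 2.** Put $d_i=|X_i-x^*|$. Since $\beta\le1$, we have $\sum_{j\le n}N_j^\beta\ge T_n^\beta$. The weight of $X_i$ in $\hat X_n$ is therefore at most $(N_i/T_n)^\beta\le(N_i/T_n)^\delta$. Hence
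$$\sup_nT_n^\delta|\hat X_n-x^*|\le\sum_iN_i^\delta d_i .$$
Choose $b\in(2,1/\delta)$. Jensen's inequality, (T2) and the hypothesis on $\tilde p$ give $\mathbb E_iN_i^\delta\le Cd_i^{-b\delta}$. So the sum has expectation at most $C\,\mathbb E\sum_id_i^{\,1-b\delta}$, which is finite by Lemma 5. ∎

## 4. Geometric convergence

**Proof of Theorem 1.**

*Step 1: one supermartingale.* Let $W_n=\int_0^{x^*}S_n(y)\,dy$. By (1), $W_0\le2$ and $W_n\ge(x^*-X_n)^+$. By Lemma 4, $W_n\exp(\kappa\sum_{i<n}D_i^2)$ is a nonnegative supermartingale, so it is almost surely bounded. Thus, for some finite random variable $C$,
$$(x^*-X_n)^+\le C\exp\Big(-\kappa\sum_{i<n}D_i^2\Big)\qquad\text{for all }n. \tag{2}$$
It remains to show that the sum grows linearly.

*Step 2: each query left of the root contributes.* We claim that there are constants $m\ge1$ and $\eta>0$ such that almost surely, for all large $n$,
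$$\mathbb E_n\big[D_n^2+D_{n+m}^2\big]\ge\eta\qquad\text{whenever }X_n<x^*. \tag{3}$$

In case (a), no term of the increasing sequence $q,\ q(2p),\ q(2p)^2,\dots$ equals $\frac12$; the first two terms are always smaller. So we can choose $m\ge2$ and $\varepsilon>0$ with
$$(q+2p\varepsilon)(2p)^{m-2}<\tfrac12,\qquad q(2p)^{m-1}\ge\tfrac12+\varepsilon .$$
Take $\eta=p^m\varepsilon^2$. If $D_n\ge\varepsilon$, then (3) is immediate. Otherwise, consider the event that the next $m$ answers are correct, which has conditional probability at least $p^m$. The first answer gives $U_{n+1}=q+2pD_n$. By our choice of $m$ and $\varepsilon$, each of the other $m-1$ answers is given while $U<\frac12$, and so multiplies $U$ by $2p$. Hence $D_{n+m}\ge\varepsilon$ on this event, which proves (3).

In case (b), Lemma 5 and (T3) show that for all large $n$ the answer is wrong with conditional probability at least some constant $\eta_0>0$. A wrong answer at $X_n<x^*$ gives $U_{n+1}\ge p$. So (3) holds with $m=1$ and $\eta=\eta_0(p-\frac12)^2$.

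*Step 3: telescoping.* The ratio $U_{n+1}/U_n$ always lies in $[2q,2p]$. If $X_n>x^*$, it equals $2p$ when the answer is correct, so
$$\mathbb E_n\log(U_{n+1}/U_n)\ge I:=p\log(2p)+q\log(2q)>0 .$$
Put $K=(I-\log(2q))/\eta$ and
$$Y_n=\log(U_{n+1}/U_n)+K\big(D_n^2+D_{n+m}^2\big).$$
Together with (3), this gives $\mathbb E_nY_n\ge I$ for all large $n$, whichever side of the root $X_n$ is on.

Along each residue class modulo $m$, the variables $Y_n-\mathbb E_nY_n$ are bounded martingale differences. Their averages tend to zero almost surely, by the strong law for such sequences. Since the logarithms telescope, with $U_0=x^*$ and $U_n\le1$,
$$In-o(n)\le\sum_{i<n}Y_i\le\log\frac1{x^*}+2K\sum_{i<n}D_i^2+Km .$$
By (2), $e^{rn}(x^*-X_n)^+\to0$ almost surely for every $r<\kappa I/(2K)$. Symmetry completes the proof. ∎

## 5. Why the exception is necessary

**Proof of Theorem 3.** Put $\phi=2p$. Then $2q=2-\phi=\phi^{-k}$, and consequently $\phi^{-1}+\dots+\phi^{-k}=1$. We make the median return to one point many times before a rare error throws it back.

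*Step 1: an error-free run.* Let $R$ be the block of one plus sign followed by $k$ minus signs, and let $Q=(+,-)$. For positive integers $L_1,L_2,\dots$, to be chosen later, define
$$(\omega_0,\omega_1,\dots)=R^{L_1}Q\,R^{L_2}Q\cdots,\qquad t_n=\sum_{i\ge0}\omega_{n+i}\,\phi^{-i}.$$
A complete block $R$ contributes zero to such a sum, and a complete block $Q$ contributes a positive amount. So at the start of any block,
$$0<t_n\le\frac{1-\phi^{-1}}{1-\phi^{-2}}<1 .$$
At every other position, $t_n=-1+t_{n+1}/\phi<0$, by backward induction from the start of the next block. Thus $\operatorname{sgn}t_n=\omega_n$ for all $n$.

Let $a=(\phi-1)/(2\phi)$ and $x^*=\frac12+at_0\in(\frac12,\frac34)$. A correct answer $\omega$ sends $U-\frac12$ to $\phi(U-\frac12-a\omega)$. Also $t_{n+1}=\phi(t_n-\omega_n)$. By induction, the run with no errors has $U_n-\frac12=at_n$. It therefore has answers $\omega_n$ and never queries $x^*$.

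In this run, a block $R$ multiplies the density to the left of its first query by $2q(2p)^k=1$. The median therefore returns to that query. So all plus signs in the group $R^{L_j}Q$ occur at a single point $z_j<x^*$. The block $Q$ multiplies the mass to the left of $z_j$ by $4pq<1$, so $z_{j+1}>z_j$. Queries are determined by earlier answers, so $z_j$ depends only on $L_1,\dots,L_{j-1}$.

*Step 2: errors only insert detours.* Set $\tilde p=1$ except at the points $z_j$, where we take $\tilde p(z_j)\in(\frac12,1)$. In the notation of [FHW], take $g(x)=x^*-x$, with centred Gaussian noise of suitable variance at each $z_j$ and no noise elsewhere. By (T3), the error probability $e_j$ at $z_j$ is positive and can be made as small as we wish.

A wrong answer at $z_j$ multiplies the density on $(z_j,1]$ by $\phi^{-k}$. While the accumulated factor is below $1$, the queries lie to the left of $z_j$. Each such query changes the exponent of $\phi$ by $+1$ or $-k$, with conditional mean at least $p-kq=I/\log\phi>0$. The exponent cannot jump upward over $0$, so by the strong law it almost surely returns to $0$. At that moment the median is $z_j$ again, and the density on $(z_j,1]$ is restored.

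From group $j$ onward, the error-free run stays in $[z_j,1]$, so its queries are determined by the density there. The noisy run is therefore the error-free run with finite leftward detours inserted. In particular, it never queries $x^*$. Moreover, the time $\sigma_j$ of its first query at $z_j$ is almost surely finite, and the law of $\sigma_j$ depends only on $(L_i,e_i)_{i<j}$.

*Step 3: choosing the parameters.* For $j=1,2,\dots$, choose in this order:

1. $n_j$ with $\mathbb P(\sigma_j>n_j)\le2^{-j}$;
2. an integer $M_j\ge\max(j,\ \phi^{n_j}/a)$;
3. $\tilde p(z_j)$ with $0<e_j\le2^{-j}/M_j$;
4. $L_j>M_j$ with $(1-e_j)^{L_j}\le2^{-j}$.

By Borel–Cantelli, almost surely the following hold for all large $j$: $\sigma_j\le n_j$, the first $M_j$ answers at $z_j$ are correct, and one of the first $L_j$ is wrong.

For such a $j$, let $\tau\ge M_j$ be the time of the first wrong answer at $z_j$. Only complete blocks $R$ occur between $\sigma_j$ and $\tau$. Hence $f_\tau=f_{\sigma_j}\le\phi^{n_j}$ on $[0,z_j)$. The wrong answer multiplies this part of the density by $\phi$, so the next median satisfies
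$$\mu_\tau[X_{\tau+1},z_j]=\frac12-\frac1{2\phi}=a .$$
Therefore
$$x^*-X_{\tau+1}\ge a\phi^{-n_j}\ge\frac1{M_j}\ge\frac1{\tau+1}.$$
Since $\tau\ge j$, this happens at infinitely many times. ∎

**Remark.** The example also contradicts Lemma 1 of [FHW]. That lemma implies that, for some $\varepsilon>0$, we have $D_n\ge\varepsilon$ for a positive fraction of times. In the error-free run above, this happens only $O_\varepsilon(1)$ times in each group $R^{L_j}Q$. The fraction therefore tends to zero when $L_j\to\infty$.

## Appendix: the three facts about the test

Orient the signs so that $+1$ is correct, and put $\theta=2\tilde p(x)-1\in(0,1]$. Let $N$ be the length of the test.

**(T1).** This is Robbins's mixture argument [R]. First consider a fair walk, with $H$ plus signs among its first $m$ steps. The process
$$\int_0^1(2u)^H(2-2u)^{m-H}\,du=\frac{2^m}{(m+1)\binom mH}$$
is a nonnegative martingale of mean $1$. By Hoeffding's inequality it is at least $e^{\Sigma_m^2/(2m)}/(m+1)$, so it is at least $1/\gamma$ when the test stops. By the maximal inequality and symmetry, the fair walk stops at the lower boundary with probability at most $\gamma/2$.

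Now couple the biased walk to lie above the fair one. If the biased walk stops at the lower boundary, then so does the fair walk, no later.

**(T2).** Since $\log((m+1)/\gamma)=O(m^{1-2/b})$, there is $C=C(b,\gamma)$ such that $h_m\le m\theta/2$ for all $m\ge C\theta^{-b}$. For these $m$, Hoeffding's inequality gives
$$\mathbb P(N>m)\le\mathbb P(\Sigma_m\le m\theta/2)\le e^{-m\theta^2/8}.$$
Summing over $m$ gives $\mathbb EN\le C\theta^{-b}+1+8\theta^{-2}\le(C+9)\theta^{-b}$.

**(T3).** Choose an integer $\ell\ge1$ with $\ell\ge h_\ell$. If the first $\ell$ signs agree, the test returns their common value. They are all wrong with probability $(1-\tilde p(x))^\ell$ and all correct with probability $\tilde p(x)^\ell$. ∎
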